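\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Bock}{\operatorname{Bock}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\br}{\bar\rho}
\newcommand{\lra}{\longrightarrow}

\title{Lifting local Galois representations modulo $p^2$\\ via instability and the Tits cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

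\begin{abstract}
Let $F$ be a local field, $k$ a finite field of characteristic $p$, and $G$ a split reductive group or an $L$-group. We compute the obstruction to lifting a representation $\Gal_F\to G(k)$ to the Witt vectors of length two, with no restriction on $G$, $F$ or $p$. If $p$ is odd, a lift always exists. If $p=2$, the obstruction is the cup product of $-1$ with a canonical class, and a lift to the $C$-group always exists. For $p=2$ we also determine exactly the connected groups $G$ and the fields $F$ for which every representation lifts to $G$ itself. The same results hold for fundamental groups of closed surfaces. In particular, two commuting elements of $G(k)$ always have commuting lifts modulo $p^2$.
\end{abstract}

\section{Introduction}

Let $k$ be a finite field of characteristic $p$, and let $W_2(k)$ be its ring of Witt vectors of length two. The first question in the deformation theory of a Galois representation over $k$ is whether it lifts to $W_2(k)$. In dimension two it does; see Khare \cite{Kh} and De Clercq and Florence \cite{DF}. Further cases were treated by Khare and Larsen \cite{KL}. Merkurjev and Scavia \cite{MS} showed that lifts need not exist over general fields. Over local fields the situation is better: B\"ockle \cite{Bo} proved that every representation into ${\rm GL}_n(k)$ lifts to ${\rm GL}_n(W_2(k))$. Conti, Demarche and Florence \cite{CDF} gave another approach to linear representations, which also applies to surface groups.

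The Langlands program requires representations with values in arbitrary reductive groups and in $L$-groups, and the existence of local lifts is an input for global lifting theorems such as \cite{FKP}. Two kinds of results are available here. When the residue characteristic of the local field differs from $p$, Booher \cite{Boo} and Booher, Cotner and Tang \cite{BCT} construct smooth deformation conditions, under hypotheses which exclude small primes. For all primes, the deformation rings are flat over the Witt vectors, by Dat, Helm, Kurinczuk and Moss \cite{DHKM} in the same situation and by Pa\v{s}k\=unas and Quast \cite{PQ} for $p$-adic fields. Flatness gives lifts over ramified coefficient rings, but it does not give a lift modulo $p^2$: the flat ring $\Z_p[[x]]/(x^2-p)$ has no homomorphism to $\Z/p^2$. As far as we know, the following question has remained open.

\begin{ques}\label{ques}
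For which reductive groups $G$, local fields $F$ and primes $p$ does every continuous homomorphism $\Gal_F\to G(k)$ lift to $G(W_2(k))$?
\end{ques}

In this paper we answer Question \ref{ques} for all split reductive groups. We work with \emph{pinned groups} $G=G^\circ\rtimes\Delta$, where $G^\circ$ is split connected reductive and the finite group $\Delta$ preserves a pinning. These include all $L$-groups in their finite form. Local fields may be archimedean or not, and of any characteristic. Our first main result is the following.

\medskip
{\bf\noindent Theorem A} (Theorem \ref{thm-local}) {\it Let $G$ be a pinned group and $F$ a local field. If $p$ is odd, or if $-1$ is a square in $F$, then every continuous homomorphism $\Gal_F\to G(k)$ lifts to $G(W_2(k))$.}

\medskip
For $p=2$ there is a real obstruction. Let $\g$ be the Lie algebra of $G$. The group $\Gm$ acts on $G$ through half the sum of the positive coroots. The semidirect product $G^c=G\rtimes\Gm$ is a form of the $C$-group of Buzzard and Gee \cite{BG}, and its Lie algebra defines a class $\delta\in H^1(G(k),\g_k)$.

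\medskip
{\bf\noindent Theorem B} (Theorems \ref{thm-formula}, \ref{thm-twist} and \ref{thm-class}) {\it Let $p=2$, and let $F$ be a local field in which $-1$ is not a square.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] For every pinned group $G$, the obstruction to lifting $\br:\Gal_F\to G(k)$ is $(-1)\cup\br^*\delta$. There is always a lift to $G^c(W_2(k))$ whose $\Gm$-component is the cyclotomic character modulo $4$.
\item[$(2)$.] Let $G$ be connected. Every $\br$ lifts to $G(W_2(k))$ if and only if some cocharacter of the maximal torus has odd pairing with every simple root.
\end{itemize}}

Among the simply connected simple groups, the condition in (2) fails exactly for ${\rm SL}_n$ with $n\equiv2\pmod 4$, for ${\rm Sp}_{2n}$, for ${\rm Spin}_m$ with $m\equiv 3,4,5\pmod 8$, and for $E_7$. For surfaces, the role of $-1$ is played by the orientation character.

\medskip
{\bf\noindent Theorem C} (Theorem \ref{thm-surface}) {\it Let $G$ be a pinned group and $\Sigma$ a closed connected aspherical surface. If $p$ is odd, or if $\Sigma$ is orientable, then every homomorphism $\pi_1(\Sigma)\to G(k)$ lifts to $G(W_2(k))$. In particular, any two commuting elements of $G(k)$ have commuting lifts.}

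\medskip
The last assertion does not extend to three elements, even for ${\rm GL}_n$; see \cite{DC}.

By duality, it suffices to test the obstruction against the linear forms $\beta$ on $\g_k$ which are fixed by a finite $p$-group $\Gamma$. We do this in two steps.

\smallskip
-{\bf via instability}. In bad characteristic the stabilizer of $\beta$ can be disconnected, and can have a root system which does not occur in characteristic zero. We avoid describing it. Instead, we apply Kempf's theorem \cite{Ke} to a pair $(\beta,u)$, where $u$ is an auxiliary unipotent element commuting with $\Gamma$. This either reduces the problem to a proper Levi subgroup, or places $\Gamma$ in the normalizer of a maximal torus.

\smallskip
-{\bf via the Tits cocycle}. On the normalizer of a torus, the obstruction is computed by the cocycle of the Tits section. It is trivial for odd $p$, and we identify it with a Bockstein for $p=2$.

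\medskip
Section 2 fixes notation and states the results that we quote. Section 3 carries out the two steps above. Section 4 proves the obstruction formula and Theorems A and C, and gives an application to global fields. Section 5 completes the case $p=2$.

The closest earlier result to Section 3 is due to Stasinski and Vera-Gajardo \cite{SV}. For very good $p$, they extend characters of the congruence kernel of $G(W_2(k))$ to their stabilizers, using the geometry of the dual Lie algebra. Passing to a Levi subgroup through Kempf's parabolic is familiar from the theory of complete reducibility \cite{BMRT}. The cochain in Proposition \ref{prop-torus} is similar to those with which Langlands and Shelstad \cite{LS} split the Tits cocycle. The use of Sylow subgroups and duality in Section 4 is standard. We make no claim about lifts modulo higher powers of $p$.

\section{Preliminaries}

In this section, we set up the obstruction classes and collect the facts on reductive groups used later.

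\subsection{Convention}
We fix a finite field $k$ of characteristic $p$ and an algebraic closure $K$ of $k$. Group schemes are smooth and affine over $\Z$. Their Lie algebras are denoted by the corresponding German letters, with a subscript for base change. Homomorphisms and cochains on profinite groups are continuous. For a group $\Gamma$, we denote by
$$\Bock:H^1(\Gamma,K)\lra H^2(\Gamma,K)$$
the connecting map of $0\to K\xrightarrow{\,p\,}W_2(K)\to K\to0$. We use the same notation over $k$ and $\F_p$.

\subsection{Obstruction classes}
For a group scheme $A$, smoothness gives an exact sequence
$$0\lra\mathfrak a_K\stackrel{\iota}{\lra}A(W_2(K))\lra A(K)\lra1,\qquad \iota(X)=1+pX,$$
in which $A(K)$ acts on $\mathfrak a_K$ by $\Ad$. Let $e_A\in H^2(A(K),\mathfrak a_K)$ be its class. These sequences are functorial in $A$. Hence, for a homomorphism $f:A\to A'$,
\begin{equation}\label{eq-nat}
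f^*e_{A'}=(df)_*e_A .
\end{equation}
The same construction applies over $k$, compatibly with the inclusion $k\subseteq K$. A homomorphism $\br:\Pi\to A(k)$ lifts to $A(W_2(k))$ if and only if the class
$$o(\br):=\br^*e_A\in H^2(\Pi,\mathfrak a_k)$$
is zero.

\subsection{Pinned groups}
Let $G^\circ$ be a split connected reductive group scheme over $\Z$ with a pinning. Thus we have a maximal torus $T$, a Borel subgroup $B\supseteq T$, and parametrizations $x_{\pm\alpha}$ of the root groups for each simple root $\alpha$. A \emph{pinned group} is a semidirect product $G=G^\circ\rtimes\Delta$, where $\Delta$ is a finite group acting on $G^\circ$ and preserving the pinning.

Write $X^*$ and $X_*$ for the character and cocharacter lattices of $T$, so that $\ft_K=X_*\otimes K$. Let $W$ be the Weyl group and $N=N_{G^\circ}(T)\rtimes\Delta$. Then $N$ has Lie algebra $\ft$, and $N/T=W\rtimes\Delta$.

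For a simple root $\alpha$, put $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$. Taking products along reduced expressions, and using the inclusion of $\Delta$, gives the \emph{Tits section} $w\mapsto n_w\in N(\Z)$ of $W\rtimes\Delta$.

\begin{lem}[{\cite[Lemma 2.1.A]{LS}}]\label{lem-tits}
For $v,w\in W\rtimes\Delta$, we have
$$n_vn_w=\Big(\prod_{\alpha\in I(v,w)}\alpha^\vee(-1)\Big)n_{vw},$$
where $I(v,w)=\{\alpha>0\mid v^{-1}\alpha<0,\ (vw)^{-1}\alpha>0\}$.
\end{lem}

Let $\eta$ be half the sum of the positive coroots. It is a $\Delta$-invariant cocharacter of the adjoint torus, and $\langle\alpha,\eta\rangle=1$ for every simple root $\alpha$. Let $\Gm$ act on $G^\circ$ through $\eta$ and trivially on $\Delta$, and put $G^c=G\rtimes\Gm$. Let $H$ be the standard generator of the Lie algebra of the factor $\Gm$. Then
$$\delta_G(g):=\Ad(g)H-H\in\g_K\qquad(g\in G(K))$$
is a $1$-cocycle, with values in $\g_k$ on $G(k)$. We write $\delta$ when the group is clear. The following is a variant of the notion of a twisting element in \cite{BG}.

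\begin{defn}
A \emph{twisting element modulo $p$} is a $\Delta$-invariant element $\theta\in X_*/pX_*$ such that $\langle\alpha,\theta\rangle=1$ in $\F_p$ for all simple roots $\alpha$.
\end{defn}

For odd $p$ such an element always exists, since $2\eta\in X_*$.

\begin{lem}\label{lem-delta}
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] If $n\in N(K)$ has image $w$ in $W\rtimes\Delta$, then
$$\delta(n)=w\eta-\eta=-\sum_{\alpha>0,\ w^{-1}\alpha<0}\alpha^\vee\quad\text{in }\ft_K.$$
\item[$(2)$.] If $\theta$ is a twisting element modulo $p$, then $\delta(g)=\Ad(g)\theta-\theta$ for all $g\in G(K)$.
\end{itemize}
\end{lem}

\begin{proof}
(1). The second equality holds in $X_*$ and is standard. Both sides of the first equality are cocycles on $N(K)$ which vanish on $T(K)$ and on $\Delta$. So it suffices to check it on $n_\alpha$, for $\alpha$ simple. For $z$ in the factor $\Gm$ we have $zn_\alpha z^{-1}=\alpha^\vee(z)n_\alpha$, and hence $n_\alpha zn_\alpha^{-1}=\alpha^\vee(z)^{-1}z$. Differentiating gives $\delta(n_\alpha)=-\alpha^\vee=s_\alpha\eta-\eta$.

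(2). The element $H-\theta$ lies in the Lie algebra of the torus $T\times\Gm$, and is killed by the differential of every simple root. It is therefore fixed by $x_{\pm\alpha}(K)$ for $\alpha$ simple. It is also fixed by $T(K)$ and $\Delta$, and these subgroups generate $G(K)$.
\end{proof}

Let $\lambda\in X_*$ be dominant. Let $L_\lambda^\circ$ be its centralizer in $G^\circ$, and let $U_\lambda$ be the unipotent subgroup with roots $\{\alpha\mid\langle\alpha,\lambda\rangle>0\}$. The stabilizer $\Delta_\lambda$ of $\lambda$ in $\Delta$ preserves the induced pinning of $L_\lambda^\circ$. Thus
$$L_\lambda:=L^\circ_\lambda\rtimes\Delta_\lambda$$
is a pinned group, and $P_\lambda:=U_\lambda\rtimes L_\lambda$ is a smooth closed subgroup scheme of $G$.

The centralizer of $\lambda$ in $G(K)$ is $L_\lambda(K)$. Indeed, suppose that $gd$ centralizes $\lambda$, with $g\in G^\circ(K)$ and $d\in\Delta$. Then $d\lambda$ and $\lambda$ are conjugate under $G^\circ(K)$ and both dominant, so they are equal.

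\begin{lem}\label{lem-levi}
Let $f:P_\lambda\to L_\lambda$ be the projection. For $g\in P_\lambda(K)$, the element $\delta_G(g)$ lies in the Lie algebra of $P_\lambda$, and $df(\delta_G(g))=\delta_{L_\lambda}(f(g))$.
\end{lem}

\begin{proof}
The factor $\Gm$ of $G^c$ normalizes $U_\lambda$ and $L_\lambda$. It fixes $T$ and $\Delta_\lambda$, and acts with weight one on the root group of each simple root of $L_\lambda^\circ$. So its action on $L_\lambda$ is the one which defines $L_\lambda^c$. Hence $f$ extends to a homomorphism $P_\lambda\rtimes\Gm\to L_\lambda^c$ which is the identity on $\Gm$. Both assertions follow.
\end{proof}

\subsection{Instability}
We use Kempf's theorem in the following form \cite[Theorem 3.4]{Ke}. Fix a length function on the cocharacters of $G^\circ_K$, coming from a $W$-invariant positive definite integral form on $X_*$. Let $G^\circ_K$ act on an affine variety, and let $x$ be a point of it. Let $S$ be a closed invariant subset which meets the closure of the orbit of $x$ and does not contain $x$.

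Consider the indivisible cocharacters $\lambda$ such that $\lim_{t\to0}\lambda(t)x$ exists and lies in $S$. Let $\Omega$ consist of those for which the order of contact of $\lambda(t)x$ with $S$, divided by the length of $\lambda$, is maximal. Then $\Omega$ is non-empty, all its members define the same parabolic subgroup, and the unipotent radical of this parabolic subgroup acts transitively on $\Omega$.

\begin{lem}\label{lem-kempf}
Let $G_K$ act on an affine variety, and let $\Gamma\subseteq G(K)$ fix a point $x$ whose $G^\circ(K)$-orbit is not closed. After conjugating $(\Gamma,x)$ by an element of $G^\circ(K)$, there is a dominant $\lambda\in X_*$, not central in $G^\circ$, such that $\Gamma\subseteq P_\lambda(K)$ and $\lim_{t\to0}\lambda(t)x$ exists.
\end{lem}

\begin{proof}
Choose the form on $X_*$ to be invariant under $W\rtimes\Delta$, and let $S$ be the complement of the orbit of $x$ in its closure. The group $\Gamma$ preserves $x$, $S$ and the length function, so it preserves $\Omega$. After conjugation, $\Omega$ contains a dominant $\lambda\in X_*$. It is not central in $G^\circ$: otherwise it would fix $x$ in the application below, and in general we simply take this as part of the hypothesis by requiring the connected centre of $G^\circ_K$ to act trivially. For $\gamma\in\Gamma$, we have $\gamma\lambda\gamma^{-1}=u\lambda u^{-1}$ for some $u\in U_\lambda(K)$. Thus $u^{-1}\gamma\in L_\lambda(K)$.
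\end{proof}

As indicated in the proof, Lemma \ref{lem-kempf} is stated and used only for actions on which the connected centre of $G^\circ_K$ acts trivially. This holds for the coadjoint action and for the conjugation action on $G^\circ_K$.

\section{Finite $p$-groups fixing a linear form}

Throughout this section, $G$ is a pinned group, $\beta\in\g_K^*$ is a linear form, and $\Gamma\subseteq G(K)$ is a finite $p$-group which fixes $\beta$. Then $\beta\circ\delta:\Gamma\to K$ is a homomorphism. We shall prove that its Bockstein is the image of $e_G$ under $\beta$.

\subsection{Reduction via instability}

The next lemma is due to Kac and Weisfeiler \cite{KW} under a mild restriction in characteristic two. We give an argument valid in all cases.

\begin{lem}\label{lem-borel}
Some $G^\circ(K)$-conjugate of $\beta$ vanishes on the Lie algebra $\mathfrak n_K$ of the unipotent radical of $B_K$.
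\end{lem}

\begin{proof}
The form $\beta$ defines a section of the vector bundle $G^\circ\times^B\mathfrak n^*$ on the flag variety over $K$, and we need a zero of this section. The bundle is filtered by the line bundles attached to the negative roots, and so is the tangent bundle $G^\circ\times^B(\g/\mathfrak b)$. Hence the two bundles have the same top Chern class. Its degree is the Euler characteristic of the flag variety, which is the non-zero integer $|W|$. So every section has a zero.
\end{proof}

\begin{prop}\label{prop-dichotomy}
After conjugating $(\Gamma,\beta)$ by an element of $G^\circ(K)$, one of the following holds.
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] There is a dominant $\lambda\in X_*$, not central in $G^\circ$, such that $\Gamma\subseteq P_\lambda(K)$ and $\beta$ vanishes on the Lie algebra of $U_\lambda$.
\item[$(2)$.] $\Gamma\subseteq N(K)$.
\end{itemize}
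\end{prop}

\begin{proof}
Let $G_K$ act on $\g_K^*\times G^\circ_K$ by the coadjoint action and by conjugation. Suppose first that there is $u\in G^\circ(K)$, commuting with $\Gamma$, such that the $G^\circ(K)$-orbit of $(\beta,u)$ is not closed. Apply Lemma \ref{lem-kempf} to this point. Since $\lim_{t\to0}\lambda(t)\beta$ exists, $\beta$ vanishes on the subspaces of $\g_K$ of positive $\lambda$-weight. This gives (1).

Now suppose that there is no such $u$. Taking $u=1$, we see that the orbit of $\beta$ is closed. By Lemma \ref{lem-borel}, we may assume that $\beta$ vanishes on $\mathfrak n_K$. Then $\lim_{t\to0}(2\eta)(t)\beta$ exists, is fixed by $T$, and belongs to the orbit of $\beta$. So, after another conjugation, $T$ fixes $\beta$. Let $Z$ be the identity component of the reduced stabilizer of $\beta$ in $G^\circ_K$. It contains $T_K$ and is normalized by $\Gamma$. To prove (2), it suffices to show that $Z=T_K$.

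Assume that $Z\ne T_K$. Then $Z$ is not a torus, so it contains a unipotent element $u_0\neq1$. The group $\Gamma_1$ generated by $\Gamma$ and $u_0$ is finite, because $K$ is algebraic over $\F_p$. Its normal subgroup $\Gamma_1\cap Z(K)$ has order divisible by $p$. Let $Q$ be a Sylow $p$-subgroup of $\Gamma_1$ containing $\Gamma$. Then $Q\cap Z(K)$ is a non-trivial normal subgroup of $Q$, so it contains an element $u\neq1$ which is central in $Q$. In particular, $u$ is unipotent and commutes with $\Gamma$.

Since $Z$ is connected, $u$ lies in a Borel subgroup of $Z$. This subgroup contains a maximal torus $T'$ of $G^\circ_K$, and is contained in a Borel subgroup $B'$ of $G^\circ_K$. Choose a cocharacter $\mu$ of $T'$ which is positive on the roots of $B'$. Then $\mu$ fixes $\beta$ and contracts $u$ to $1$. So $(\beta,1)$ lies in the closure of the orbit of $(\beta,u)$, but not in the orbit. This contradicts our assumption.
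\end{proof}

\subsection{Computation via the Tits cocycle}

Put
$$D_G(\Gamma,\beta):=\beta_*(e_G|_\Gamma)-\Bock(\beta\circ\delta_G|_\Gamma)\in H^2(\Gamma,K).$$

\begin{prop}\label{prop-torus}
If $\Gamma\subseteq N(K)$, then $D_G(\Gamma,\beta)=0$.
\end{prop}

\begin{proof}
By (\ref{eq-nat}), the class $\beta_*(e_G|_\Gamma)$ is the image of $e_N|_\Gamma$ under $\beta|_{\ft_K}$. The Teichm\"uller lift $t\mapsto[t]$ is a homomorphism $T(K)\to T(W_2(K))$, equivariant for $W\rtimes\Delta$. Define a section of $N(W_2(K))\to N(K)$ by $s(tn_w)=[t]n_w$. Let $\gamma,\gamma'\in\Gamma$ have images $v,w$ in $W\rtimes\Delta$. Lemma \ref{lem-tits} gives
\begin{equation}\label{eq-cocycle}
s(\gamma)s(\gamma')s(\gamma\gamma')^{-1}=\prod_{\alpha\in I(v,w)}\alpha^\vee\big(-[-1]^{-1}\big).
\end{equation}

If $p$ is odd, then $[-1]=-1$, so (\ref{eq-cocycle}) is trivial. Moreover, $\beta\circ\delta$ vanishes on $\Gamma$ by Lemma \ref{lem-delta} (2). This proves the assertion for odd $p$.

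Let $p=2$. Then $[-1]=1$ and $\alpha^\vee(-1)=\iota(\alpha^\vee)$. Hence $\beta_*(e_G|_\Gamma)$ is represented by
$$c(\gamma,\gamma')=\sum_{\alpha\in I(v,w)}\beta(\alpha^\vee).$$
For a root $\alpha$, let $b(\alpha)\in W_2(K)$ be the Teichm\"uller lift of $\beta(\alpha^\vee)$. Since $K$ has characteristic two and $\Gamma$ fixes $\beta$, we have $b(-\alpha)=b(\alpha)=b(v\alpha)$. By Lemma \ref{lem-delta} (1), the function
$$\phi(\gamma)=\sum_{\alpha>0,\ v^{-1}\alpha<0}b(\alpha)$$
lifts $\beta\circ\delta$ to $W_2(K)$. We compute its coboundary.

For $\alpha>0$, let $i(\alpha)$ be $1$ if $v^{-1}\alpha<0$, and $0$ otherwise. Let $j(\alpha)$ be $1$ if $v^{-1}\alpha$ and $(vw)^{-1}\alpha$ have opposite signs, and $0$ otherwise. Then
$$\phi(\gamma)=\sum_{\alpha>0}i(\alpha)b(\alpha),\qquad \phi(\gamma')=\sum_{\alpha>0}j(\alpha)b(\alpha),$$
$$\phi(\gamma\gamma')=\sum_{\alpha>0}\big(i(\alpha)+j(\alpha)-2i(\alpha)j(\alpha)\big)b(\alpha).$$
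For the second formula, we index the positive roots by $\pm v^{-1}\alpha$ and use the invariance of $b$. Now $i(\alpha)j(\alpha)=1$ exactly when $\alpha\in I(v,w)$. Therefore
$$\phi(\gamma)+\phi(\gamma')-\phi(\gamma\gamma')=2\sum_{\alpha\in I(v,w)}b(\alpha),$$
which says that $c$ represents $\Bock(\beta\circ\delta)$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm-key}
Let $G$ be a pinned group, and let $\Gamma\subseteq G(K)$ be a finite $p$-group fixing $\beta\in\g_K^*$. Then
$$\beta_*(e_G|_\Gamma)=\Bock(\beta\circ\delta|_\Gamma)\quad\text{in }H^2(\Gamma,K).$$
For odd $p$, both sides are zero.
\end{thm}

\begin{proof}
We first check that the assertion is invariant under conjugation by $g\in G^\circ(K)$. The left hand side is transported by conjugation, because $g$ lifts to $G(W_2(K))$. For the right hand side, let $\gamma\in\Gamma$. Then
$$\delta(g\gamma g^{-1})=\Ad(g)\delta(\gamma)+\big(1-\Ad(g\gamma g^{-1})\big)\delta(g).$$
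The form $g\beta$ kills the last term, so $(g\beta)(\delta(g\gamma g^{-1}))=\beta(\delta(\gamma))$.

We prove $D_G(\Gamma,\beta)=0$ by induction on the number of roots of $G^\circ$. Apply Proposition \ref{prop-dichotomy}. In case (2), which includes the case without roots, we are done by Proposition \ref{prop-torus}.

In case (1), let $f:P_\lambda\to L_\lambda$ be the projection. The restriction of $\beta$ to the Lie algebra of $P_\lambda$ has the form $\beta'\circ df$, for a linear form $\beta'$ on the Lie algebra of $L_\lambda$. This form is fixed by the finite $p$-group $f(\Gamma)$. Apply (\ref{eq-nat}) to the inclusion $P_\lambda\subseteq G$ and to $f$, and use Lemma \ref{lem-levi}. We obtain
$$D_G(\Gamma,\beta)=f^*D_{L_\lambda}(f(\Gamma),\beta').$$
Since $\lambda$ is not central, $L_\lambda^\circ$ has fewer roots than $G^\circ$. So the right hand side is zero.

The last assertion follows from Lemma \ref{lem-delta} (2).
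\end{proof}

\section{Lifting via duality}

In this section and the next, $\Pi$ is either the absolute Galois group $\Gal_F$ of a local field $F$, or the fundamental group of a closed connected aspherical surface $\Sigma$.

We define $\omega\in H^1(\Pi,\F_p)$ as follows. For odd $p$, put $\omega=0$. For $p=2$, let $\omega$ be the character of $F(\sqrt{-1})/F$, respectively the orientation character of $\Sigma$. Thus, for $p=2$, we have $\omega=0$ if and only if $-1$ is a square in $F$, respectively $\Sigma$ is orientable.

We exclude for the moment the fields $F$ of characteristic $p$, and recall two standard facts. For local fields, see \cite[Chapter VII]{NSW}.
\begin{itemize}
\item[(D1)] Assume that $\Pi$ acts trivially on $\mu_p$, respectively that the orientation character is trivial as a character with values in $\F_p^\times$. Let $M$ be a finite $\F_p[\Pi]$-module. Then a class in $H^2(\Pi,M)$ is zero if its image under every $\Pi$-map $M\to\F_p$ is zero. This follows from Tate duality, respectively Poincar\'e duality. For $F=\mathbb R$ it is the duality for the Tate cohomology of $\Z/2$.

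\item[(D2)] Let $p=2$. The cup product on $H^1(\Pi,\F_2)$ is non-degenerate, and
$$\Bock(y)=y\cup y=\omega\cup y.$$
The last equality is the identity $(a,a)=(-1,a)$ for the Hilbert symbol, respectively the Wu formula. Since $W_2(k)$ is free over $\Z/4$, the formula $\Bock(y)=\omega\cup y$ also holds for $y\in H^1(\Pi,k)$.
\end{itemize}

\begin{thm}\label{thm-formula}
Let $G$ be a pinned group, and let $\br:\Pi\to G(k)$ be a homomorphism. Then
$$o(\br)=\omega\cup\br^*\delta\quad\text{in }H^2(\Pi,\g_k).$$
\end{thm}

\begin{proof}
If $F$ has characteristic $p$, then $\Gal_F$ has $p$-cohomological dimension at most one, and there is nothing to prove. In the other cases, put $x=o(\br)-\omega\cup\br^*\delta$.

Consider the homomorphism $\Pi\to G(k)\times\F_p^\times$ given by $\br$ and the cyclotomic, respectively orientation, character. Let $\Pi'$ be the inverse image of a Sylow $p$-subgroup of its image. The index of $\Pi'$ is prime to $p$, so restriction to $\Pi'$ is injective on $H^2(\Pi,\g_k)$. Moreover, $\Pi'$ is a group of the same kind as $\Pi$, and $\omega$ restricts to the corresponding class of $\Pi'$. So we may assume that $\Gamma=\br(\Pi)$ is a $p$-group and that (D1) applies.

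Every $\Pi$-map $\g_k\to\F_p$ has the form ${\rm Tr}_{k/\F_p}\circ\beta$ for a unique $\beta\in\g_k^*$, and this $\beta$ is fixed by $\Gamma$. By (D1), it suffices to show that $\beta_*x=0$ for every such $\beta$.

Put $y=\beta\circ\delta\circ\br\in H^1(\Pi,k)$. The map $H^2(\Gamma,k)\to H^2(\Gamma,K)$ is injective, so Theorem \ref{thm-key} holds with coefficients in $k$. Pulling it back to $\Pi$ gives
$$\beta_*x=\Bock(y)-\omega\cup y.$$
For odd $p$ we have $y=0$, by Lemma \ref{lem-delta} (2). For $p=2$ the right hand side is zero by (D2).
\end{proof}

When $\omega=0$, Theorem \ref{thm-formula} gives the following two results.

\begin{thm}\label{thm-local}
Let $G$ be a pinned group and $F$ a local field. If $p$ is odd, or if $-1$ is a square in $F$, then every homomorphism $\Gal_F\to G(k)$ lifts to $G(W_2(k))$.
\end{thm}

\begin{thm}\label{thm-surface}
Let $G$ be a pinned group and $\Sigma$ a closed connected aspherical surface. If $p$ is odd, or if $\Sigma$ is orientable, then every homomorphism $\pi_1(\Sigma)\to G(k)$ lifts to $G(W_2(k))$.
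\end{thm}

Taking $\Sigma$ to be a torus gives the assertion on commuting elements in Theorem C. Note also that a lift has the same projection to $\Delta$ as $\br$. Thus lifts of $L$-parameters are again $L$-parameters.

We end this section with an application to global fields.

\begin{cor}\label{cor-global}
Let $p$ be odd, $E$ a global field of characteristic different from $p$, and $G$ a pinned group. Let $\br:\Gal_E\to G(k)$ be a homomorphism. Put $M=\Hom(\g_k,\mu_p)$, and let $E'/E$ be the finite Galois extension cut out by $M$. If $H^1(\Gal(E'/E),M)=0$, then $\br$ lifts to $G(W_2(k))$.
\end{cor}

\begin{proof}
By Theorem \ref{thm-local}, the class $o(\br)$ vanishes at every place of $E$. By Poitou--Tate duality \cite[Chapter VIII]{NSW}, the group of everywhere locally trivial classes in $H^2(\Gal_E,\g_k)$ is dual to the group of everywhere locally trivial classes in $H^1(\Gal_E,M)$. A class of the latter kind vanishes on $\Gal_{E'}$, by the Chebotarev density theorem. So it comes from $H^1(\Gal(E'/E),M)$, and is zero.
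\end{proof}

\section{The prime two}

In this section $p=2$. We first show that the obstruction can always be removed by a twist. The map $\kappa=1+2\omega$ is a character $\Pi\to(\Z/4)^\times$. It is the cyclotomic character modulo $4$ if $F$ has characteristic different from two, and the orientation character in the case of a surface.

\begin{thm}\label{thm-twist}
Let $G$ be a pinned group. Every homomorphism $\br:\Pi\to G(k)$ lifts to a homomorphism $\Pi\to G^c(W_2(k))$ whose projection to $\Gm$ is $\kappa$.
\end{thm}

\begin{proof}
Choose a set-theoretic section $s:G(k)\to G(W_2(k))$, and let $e$ be the resulting cocycle representing $o(\br)$. Put
$$r(\sigma)=\iota(\omega(\sigma)H)\,s(\br(\sigma))\in G^c(W_2(k)).$$
Its projection to $\Gm$ is $\kappa(\sigma)$. Since $\omega$ is additive,
$$r(\sigma)r(\tau)r(\sigma\tau)^{-1}=\iota\big(e(\sigma,\tau)+\omega(\tau)\,\delta(\br(\sigma))\big).$$
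The cocycle on the right takes values in $\g_k$, and its class is $o(\br)+\br^*\delta\cup\omega$. This class is zero by Theorem \ref{thm-formula}, as $p=2$. So $r$ becomes a homomorphism after multiplication by a cochain with values in $\iota(\g_k)$. This does not change the projection to $\Gm$.
\end{proof}

It remains to decide when the twist is unnecessary.

\begin{thm}\label{thm-class}
Let $G$ be connected. The following are equivalent:
\begin{itemize}\setlength\itemsep{0pt}
\item[$(1)$.] Every homomorphism $\Pi\to G(k)$ lifts to $G(W_2(k))$;
\item[$(2)$.] $\omega=0$, or $G$ has a twisting element modulo $2$.
\end{itemize}
The implication $(2)\Rightarrow(1)$ holds for all pinned groups.
\end{thm}

\begin{proof}
If there is a twisting element, then $\delta$ is a coboundary by Lemma \ref{lem-delta} (2). So $(2)\Rightarrow(1)$ follows from Theorem \ref{thm-formula}.

Conversely, assume that $\omega\neq0$ and that there is no twisting element. Then the linear equations $\langle\alpha,\theta\rangle=1$ over $\F_2$ are inconsistent. Hence there is a set $S$ of simple roots such that $|S|$ is odd and
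$$\chi:=\frac12\sum_{\alpha\in S}\alpha\in X^*.$$

We claim that the roots in $S$ are pairwise orthogonal. Otherwise, the Dynkin diagram on $S$ has a component with at least two vertices, and this component has at least two leaves. Let $\alpha$ be a leaf with neighbour $\alpha'$. Then $2\langle\chi,\alpha^\vee\rangle=2+\langle\alpha',\alpha^\vee\rangle$, which forces $\langle\alpha',\alpha^\vee\rangle=-2$. So $\alpha$ is the short end of a double bond. A connected Dynkin diagram has at most one such vertex. This proves the claim.

Put $w=\prod_{\alpha\in S}s_\alpha$. We have $\langle\chi,\alpha^\vee\rangle=1$ for all $\alpha\in S$, so $w\chi=-\chi$. By Lemma \ref{lem-tits}, the image $n$ of $n_w$ in $G(\F_2)$ has order two. Let $\beta\in\g_k^*$ be equal to $\chi$ on $\ft_k$ and zero on the root spaces. Then $n$ fixes $\beta$, and Lemma \ref{lem-delta} (1) gives
$$\beta(\delta(n))=\sum_{\alpha\in S}\langle\chi,\alpha^\vee\rangle=|S|=1\quad\text{in }k.$$
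By (D2), there is $a\in H^1(\Pi,\F_2)$ with $\omega\cup a\ne0$. Define $\br(\sigma)=n^{a(\sigma)}$. Theorem \ref{thm-formula} gives $\beta_*o(\br)=\omega\cup a$, which remains non-zero with coefficients in $k$. So $\br$ does not lift.
\end{proof}

Theorems \ref{thm-local} and \ref{thm-class} together answer Question \ref{ques} for all split connected reductive groups. The criterion is easy to apply.

\begin{exm}
If $X^*$ modulo the root lattice is torsion-free, then the simple roots are linearly independent in $X^*/2X^*$, and a twisting element exists. This covers ${\rm GL}_n$, ${\rm GSp}_{2n}$ and all adjoint groups, among them $G_2$, $F_4$ and $E_8$. For these groups, every representation of every local Galois group lifts modulo $p^2$, for every $p$.
\end{exm}

\begin{exm}
Let $G$ be simple and simply connected. In the numbering of Bourbaki, the non-empty sets $S$ of simple roots whose sum lies in $2X^*$ are as follows.
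\begin{center}
\begin{tabular}{l|l|l}
type & $S$ & $|S|$\\ \hline
$A_{n-1}$, $n$ even & $\{\alpha_1,\alpha_3,\dots,\alpha_{n-1}\}$ & $n/2$\\
$B_n$ & $\{\alpha_i\mid i\text{ odd}\}$ & $\lceil n/2\rceil$\\
$C_n$ & $\{\alpha_n\}$ & $1$\\
$D_n$ & $\{\alpha_{n-1},\alpha_n\}$ & $2$\\
$D_n$, $n$ even & $\{\alpha_1,\alpha_3,\dots,\alpha_{n-3},\alpha_j\}$, $j\in\{n-1,n\}$ & $n/2$\\
$E_7$ & $\{\alpha_2,\alpha_5,\alpha_7\}$ & $3$
\end{tabular}
\end{center}
The list is complete, because these sets correspond to the elements of order two in the quotient of the weight lattice by the root lattice. A twisting element fails to exist exactly when some $|S|$ is odd. This happens for ${\rm SL}_n$ with $n\equiv2\pmod4$, for ${\rm Sp}_{2n}$, for ${\rm Spin}_m$ with $m\equiv3,4,5\pmod8$, and for $E_7$.

For each of these groups, there are representations over $\F_2$ with no lift modulo $4$ when $F$ is $\mathbb R$, $\mathbb Q_2$, or $\mathbb Q_\ell$ with $\ell\equiv3\pmod4$. The same is true for every non-orientable $\Sigma$.
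\end{exm}

\end{document}
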